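\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\sZ}{{\mathcal Z}}
\newcommand{\PO}{\BP\mathscr{O}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fsl}{\mathfrak{sl}}
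\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Fano rigidity of wonderful compactifications]{A short proof of the Fano rigidity of wonderful group compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu and Li proved that the wonderful compactification of a complex semisimple group of adjoint type is rigid under Fano deformation. We give a much shorter proof. Outside type $A$, we show that the limit of the open orbit is again an algebraic group, and we use sections of line bundles to see that this group is semisimple. The proof needs neither the rigidity of adjoint varieties nor the classification of spherical embeddings, and the types $B_3$ and $C_n$ play no special role.
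\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Our ground field is $\C$. A Fano manifold $X$ is called {\em rigid under Fano deformation} if, in every smooth projective family of Fano manifolds over a connected base, either all fibers are isomorphic to $X$ or none is. The vanishing of $H^1(X,T_X)$ controls the fibers near a copy of $X$. The difficulty lies in the limits of such fibers.

In Picard number one, Hwang and Mok studied this problem by means of varieties of minimal rational tangents (VMRT). Their work (\cite{Hw97}, \cite{HM98}, \cite{HM02}, \cite{HM05}) shows that the rational homogeneous spaces of Picard number one are rigid, apart from $B_3/P_2$, for which Pasquier and Perrin found a nontrivial specialization (\cite{PP10}). In higher Picard number, Weber and Wi\'sniewski settled the case of complete flag varieties (\cite{WW18}), and Li showed that products specialize to products (\cite{Li18}).

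This note concerns the wonderful compactifications of De Concini and Procesi (\cite{dCP83}). Bien and Brion proved that they are locally rigid and asked about their global deformations (\cite{BB96}). The answer is due to Fu and Li.

\begin{thm}[\cite{FL24}]\label{t.main}
Let $G$ be a connected semisimple algebraic group of adjoint type. Then its wonderful compactification $\bar G$ is rigid under Fano deformation.
\end{thm}

The proof in \cite{FL24}, which is the only one known to us, first shows that the VMRT does not change in the limit. Outside type $A$ the VMRT is the adjoint variety of $G$, so this step rests on the rigidity theorem of \cite{Hw97}, and type $B_3$ requires a long separate analysis. Prolongation theory then bounds the automorphism group of the limit. That bound is too weak in type $C_n$, which is treated with Lagrangian Grassmannians and colored fans. The types $G_2$, $F_4$ and $E_8$ are completed one at a time, using families of surfaces.

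We give a proof which does not determine the limit of the adjoint variety. Let $G$ be simple and not of type $A$. Let $\sX_0$ be a Fano specialization of $\bar G$, and let $\sU_0\subset \sX_0$ be the complement of the limit of the boundary. There are two steps.

The first step shows that $\sU_0$ is a group. After rescaling, the Lie bracket of $G$ specializes to a Lie bracket on the general tangent space of $\sX_0$. Two general points of the adjoint variety lie on a conic, and this conic does not break in the limit, so the limit Lie algebra contains many copies of $\fsl_2$ (Proposition \ref{p.sl2}). If the canonical torsion-free connection of $G$ had a pole along $\sX_0$, then its leading coefficient would vanish on each of these copies, by the computation which gives the uniqueness of the Levi-Civita connection. So there is no pole, and the left and right invariant vector fields specialize to two commuting frames on $\sU_0$ (Proposition \ref{p.frame}).

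The second step shows that the group $\sU_0$ is semisimple. We factor sections of highest weight into primes. This shows that the only alternative is that $\sU_0$ is unipotent and the Cartan matrix of $G$ is unimodular (Proposition \ref{p.dichotomy}). That alternative fails because a skew-symmetric tensor cannot have rank one (Proposition \ref{p.unipotent}).

Several ideas are taken from \cite{FL24}: the reduction to simple groups, the specialization of minimal rational curves, the use of the integrability criterion of Hwang and Mok, and the comparison of the root and weight lattices. Special cases of Lemma \ref{l.boundary}(i) appear there, and our treatment of type $A$ is an abridgement of \cite[Section 3.3]{FL24}, with the remark that it already gives rigidity. No result of that paper is assumed. The conics we use are the twistor conics of Wi\'sniewski (see \cite{Fu26}), and limits of conics on a VMRT were used for other rigidity problems in \cite{HL21}. Lemma \ref{l.long}(ii) is an elementary relative of the prolongation arguments of \cite{HM05}. Torsion-free connections attached to VMRTs of adjoint type are studied in \cite{HL24}.

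Section 2 recalls the background and proves a lemma on Lie algebras. Section 3 describes divisors and minimal rational curves on the central fiber, and settles type $A$. The two steps above occupy Sections 4 and 5.

\medskip
{\em Convention:} $\BP V$ is the space of lines in $V$. A {\em Fano family} is a smooth projective family all of whose fibers are Fano manifolds.

\section{Wonderful compactifications and minimal rational curves}

\subsection{Varieties of minimal rational tangents}

Let $Y$ be a uniruled projective manifold. A {\em family of minimal rational curves} is an irreducible component of the space of rational curves on $Y$ whose members through a general point $y$ form a nonempty projective variety. The normalization $\sK_y$ of this variety parameterizes the members with a marked point over $y$. We need two general facts.

\begin{thm}\label{t.vmrt}
Let $y\in Y$ be a general point.
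\begin{itemize}
\item[(i)] {\rm(\cite[Theorems 3.3 and 3.4]{Ke02})} Each member of $\sK_y$ is immersed at its marked point, and the tangent map $\sK_y\to\BP T_yY$ is a finite morphism.
\item[(ii)] {\rm(\cite[Propositions 9 and 11]{HM98})} Let $\hat\sC_y\subset T_yY$ be the cone over the image of the tangent map, and let $W_y$ be its linear span. Assume that $\wedge^2W_y$ is spanned by the bivectors $v\wedge v'$, where $v$ is a smooth point of $\hat\sC_y$ and $v'$ is tangent to $\hat\sC_y$ at $v$. Then the spaces $W_y$ are the tangent spaces to the general fibers of a rational map.
\end{itemize}
\end{thm}

The image of the tangent map is the {\em VMRT} at $y$.

\subsection{A recap on wonderful compactifications}\label{s.wonderful}

Let $G$ be a simple adjoint group of rank $n\ge2$, with Lie algebra $\fg$ and Cartan subalgebra $\ft$, and put $X=\bar G$. We write $\alpha_1,\dots,\alpha_n$ for the simple roots, $\omega_1,\dots,\omega_n$ for the fundamental weights, $\Lambda$ for the weight lattice, and $V_\mu$ for the simple module whose highest weight is the dominant weight $\mu\in\Lambda^+$. The relation $\mu\le\lambda$ means that $\lambda-\mu\in\sum_j\Z_{\ge0}\alpha_j$. In the basis of simple roots, all coefficients of a nonzero dominant weight are positive.

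The following facts can be found in \cite{dCP83}, \cite[Chapter 6]{BK05} and \cite{Br07}. The actions of $G\times G$ and of $\Aut(G)=\Aut(\fg)$ on $G$ extend to $X$. The boundary $X\setminus G$ is a union of prime divisors $D_1,\dots,D_n$. There is an isomorphism $\lambda\mapsto\sL(\lambda)$ from $\Lambda$ to $\Pic(X)$ such that $D_j$ is the divisor of an invariant section $s_j$ of $\sL(\alpha_j)$. For dominant $\mu$, the map $G\to\PGL(V_\mu)$ extends to a morphism $\varphi_\mu:X\to\BP\End(V_\mu)$, and $\sL(\mu)=\varphi_\mu^*\sO(1)$. For every $\lambda\in\Lambda$ we have
\begin{equation}\label{e.sections}
H^0(X,\sL(\lambda))=\bigoplus_{\mu\in\Lambda^+,\ \mu\le\lambda}s^{\lambda-\mu}\,\End(V_\mu)^*,
\end{equation}
where $s^{\sum a_j\alpha_j}=\prod s_j^{a_j}$. The morphism $\varphi_{\omega_j}$ maps $D_j$ onto the orbit of the projector to the highest weight line. In particular, $\varphi_{\omega_j}(D_j)$ consists of endomorphisms of rank one.

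If $G=\PGL(V)$, then $\varphi_{\omega_1}:X\to\BP\End(V)$ is the iterated blowup along the Segre variety $\Sigma=\BP V\times\BP V^*$ and its successive secant varieties (\cite{Va84}). The exceptional divisor over $\Sigma$ is $D_1$.

\begin{thm}[\cite{BF15}]\label{t.BF}
There is exactly one family of minimal rational curves on $X$. If $G$ is not of type $A$, then the tangent map at $1\in G$ is an isomorphism onto the closed orbit $\PO\subset\BP\fg$. If $G=\PGL(V)$, then the members through $1$ are parameterized by $\Sigma$: they are the strict transforms of the lines joining $1$ to the points of $\Sigma$.
\end{thm}

Let $d$ be the least anticanonical degree of a rational curve through $1$. The curves of degree $d$ through $1$ form a projective family, so they are exactly the curves of Theorem \ref{t.BF}. Any free rational curve on $X$ can be moved through $1$, hence has degree at least $d$.

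\subsection{Long subalgebras}

Let $\fl$ be a finite-dimensional Lie algebra in characteristic zero. We call a subalgebra $\fs\simeq\fsl_2$ {\em long} if every simple summand of the $\fs$-module $\fl/\fs$ has dimension at most two. This condition depends only on the characteristic polynomial of $\ad h$ on $\fl$, where $(e,h,f)$ is a standard triple of $\fs$.

The subalgebra of $\fg$ attached to the highest root $\theta$ is long. By the Bruhat decomposition, a general pair of points of $\PO$ is conjugate to $([\fg_\theta],[\fg_{-\theta}])$. Such a pair therefore generates a long subalgebra, whose nilpotent elements form a conic in $\PO$.

\begin{lem}\label{l.long}
Let $\fs\subset\fl$ be a long subalgebra.
\begin{itemize}
\item[(i)] If $e,f$ are linearly independent nilpotent elements of $\fs$, then $[\fl,e]\cap[\fl,f]$ is the line spanned by $[e,f]$.
\item[(ii)] Let $A:\fl\times\fl\to\fl$ be a symmetric bilinear map such that $A(u,\cdot)$ is a derivation for every $u\in\fl$. Then $A(\fs,\fs)=0$.
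\end{itemize}
\end{lem}

\begin{proof}
(i) After scaling $f$, we have a standard triple $(e,h,f)$. Decompose $\fl$ into $\fs$ and simple modules of dimension at most two. In $\fs$, the images of $\ad e$ and $\ad f$ meet in the line spanned by $h$. In the other summands they meet in $0$.

(ii) Whitehead's lemma gives $H^1(\fs,\fl)=0$, so any derivation of $\fl$ agrees on $\fs$ with an inner derivation of $\fl$. For $e,f$ as in (i), we obtain
$$A(e,f)=A(f,e)\in[\fl,f]\cap[\fl,e]\subset\fs.$$
The tensors $e\otimes f$ span $\fs\otimes\fs$, hence $A(\fs,\fs)\subset\fs$. Derivations of $\fs$ are skew for its Killing form $\kappa$. Thus the trilinear form $\kappa(A(u,v),w)$ on $\fs$ is symmetric in $u,v$ and skew-symmetric in $v,w$. Such a form is zero.
\end{proof}

\section{Fano specializations}

\subsection{Reduction to a model}

We use two standard properties of Fano families over a disk.

\begin{thm}\label{t.Fano}
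Let $\sX\to\Delta$ be a Fano family.
\begin{itemize}
\item[(i)] {\rm(\cite[Theorem 1]{Wi09}, \cite[Section 4]{dFH12})} Restriction identifies $\Pic(\sX)$ with each $\Pic(\sX_t)$. The nef cone of $\sX_t$ is independent of $t$, and so is $h^0(\sX_t,\sL|_{\sX_t})$ for each $\sL\in\Pic(\sX)$.
\item[(ii)] {\rm(\cite[Theorem 1]{Li18})} A decomposition of one fiber as a product extends to a decomposition of $\sX$ as a fiber product of Fano families.
\end{itemize}
\end{thm}

Consider a Fano family over a connected base $B$, and let $B'\subset B$ be the locus where the fiber is isomorphic to $\bar G$. It is open because $H^1(\bar G,T_{\bar G})=0$ (\cite[Proposition 4.2]{BB96}). Locally on $B$, a multiple of the anticanonical bundle gives a map to a Hilbert scheme, and $B'$ is the preimage of one orbit of the projective linear group. Since orbits are Zariski locally closed, each point in the closure of $B'$ is the center of a holomorphic disk whose other points lie in $B'$. So it suffices to treat such disks. The wonderful compactification of a product is the product of the wonderful compactifications, hence by Theorem \ref{t.Fano}(ii) it suffices to prove Theorem \ref{t.main} for simple groups. In rank one $\bar G=\BP^3$, and projective spaces are rigid by \cite{KO73}. From now on $G$ and $X$ are as in Section \ref{s.wonderful}.

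Let $R=\C\{t\}$ be the ring of convergent power series, and let $F$ be its fraction field. Every finite extension of $F$ is obtained by extracting a root of $t$. We make such base changes freely, as they do not affect central fibers. Our disk gives an $R$-point of the Hilbert scheme whose generic point lies in the orbit of $X$. After a base change, we thus have a smooth projective $R$-scheme $\sX$ with Fano central fiber $\sX_0$, and an identification $\sX_F=X_F$. We must show that $\sX_0\simeq X$. We may change the identification by any automorphism of $X_F$.

The subscript $0$ always denotes reduction modulo $t$. A {\em lattice} in an $F$-vector space is a finitely generated $R$-submodule which spans it. A smooth point of the central fiber of an integral flat $R$-scheme of finite type lifts to an $R$-point, and its lifts are Zariski dense.

The following criterion goes back to Matsusaka and Mumford (\cite{MM64}).

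\begin{lem}\label{l.valuation}
If the central fibers of $\sX$ and of the constant family $X_R$ define the same valuation on the function field of $X_F$, then $\sX_0\simeq X$.
\end{lem}

\begin{proof}
The birational map $\sX\dashrightarrow X_R$ is then an isomorphism in codimension one, so it identifies the relative anticanonical rings. Both schemes are the Proj of this ring.
\end{proof}

\subsection{Divisors on the central fiber}

Let $\sD_j\subset\sX$ be the closure of $(D_j)_F$, and put $\sU=\sX\setminus\bigcup_j\sD_j$, so that $\sU_F=G_F$. Each $\sL(\lambda)$ extends to $\sX$, uniquely up to isomorphism. We scale $s_j$ so that its divisor on $\sX$ is $\sD_j$, and we put $M_\lambda=H^0(\sX,\sL(\lambda))$. By Theorem \ref{t.Fano}(i), we have $\Pic(\sX_0)=\Lambda$ and
\begin{equation}\label{e.basechange}
M_\lambda\otimes_RF=H^0(X,\sL(\lambda))\otimes F,\qquad M_\lambda/tM_\lambda=H^0(\sX_0,\sL(\lambda)).
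\end{equation}

\begin{lem}\label{l.boundary}
\begin{itemize}
\item[(i)] Each divisor $\sD_{j,0}$ is reduced and irreducible.
\item[(ii)] If $h^0(\sX_0,\sL(\lambda))\ge2$, then $\sL(\lambda)$ has positive degree on every irreducible curve $C\subset\sX_0$ which meets $\sU_0$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{e.sections} and \eqref{e.basechange}, the effective classes on $\sX_0$ form the monoid $\Lambda^++\sum_j\Z_{\ge0}\alpha_j$. A nonzero dominant weight involves all $n\ge2$ simple roots with positive coefficients. Hence $\alpha_j$ is not a sum of two nonzero effective classes, which proves (i).

In (ii) we have $\lambda\ge\mu$ for some nonzero dominant $\mu$, so $\lambda$ is a combination of all the $\alpha_j$ with positive coefficients. The numbers $\sD_{j,0}\cdot C$ are nonnegative. They are not all zero, because the $\sD_{j,0}$ span $\Pic(\sX_0)\otimes\Q$.
\end{proof}

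\subsection{Minimal rational curves on the central fiber}\label{s.curves}

Let $x\in\sU_0$ be a general point, and let $\sigma$ be an $R$-point of $\sU$ through $x$. Put $E=\sigma^*T_{\sX/R}$. Left translation makes $E$ a lattice in $\fg_F$, and $E_0=T_x\sX_0$. Let $\sK$ be the $R$-scheme of one-pointed stable maps of genus zero and anticanonical degree $d$ to the fibers of $\sX$ which send the marked point to $\sigma$.

\begin{prop}\label{p.K}
The scheme $\sK$ is smooth and projective over $R$, with irreducible fibers. Its generic fiber is $(\PO)_F$, or $\Sigma_F$ in type $A$. Its central fiber is the space $\sK_x$ for a family of minimal rational curves on $\sX_0$, and the tangent map is a finite morphism $\tau:\sK\to\BP E$.
\end{prop}

\begin{proof}
As $x$ is general, every rational curve through $x$ of degree at most $d$ is free (\cite[II.3.10, II.3.11]{Ko96}). It deforms to a free curve on the generic fiber, so its degree equals $d$. The rational curves through $\sigma$ in the generic fiber are also free, of degree at least $d$. Therefore a stable map in $\sK$ has just one noncontracted component, and it is birational on that component. By stability there is no contracted component. These maps are free and have no automorphisms, so the projective scheme $\sK$ is smooth over $R$.

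Theorem \ref{t.BF} gives the generic fiber. It is geometrically connected, so $\sK_0$ is connected, hence irreducible. It follows that the free curves of degree $d$ on $\sX_0$ belong to a single family, which is minimal. The last assertion follows from Theorem \ref{t.vmrt}(i).
\end{proof}

\subsection{Rigidity of $\bar A_n$}

\begin{prop}\label{p.A}
If $G=\PGL(V)$, then $\sX_0\simeq X$.
\end{prop}

\begin{proof}
Put $\sL=\sL(\omega_1)$ and $M=M_{\omega_1}$. The module $M$ has rank $\dim G+1$, and it defines a rational map $\Phi:\sX\dashrightarrow\BP M^*$ which extends $\varphi_{\omega_1}$.

We first show that $\Phi$ is defined and \'etale at $x$. Take any other point $y\in\sU_0$, lift it to an $R$-point, and join this point to $\sigma$ by the strict transform of a line in $\BP\End(V)_F$. The limit of this curve is a cycle of $\sL$-degree one through $x$ and $y$. Now $\sL$ is nef on $\sX_0$ by Theorem \ref{t.Fano}(i), and it is positive on curves meeting $\sU_0$ by Lemma \ref{l.boundary}(ii). So $x$ and $y$ lie on one component, of $\sL$-degree one. A section in $M_0$ which vanishes to order two at $x$ vanishes on this component, hence at $y$, hence identically. Thus $M_0$ injects into the space of $1$-jets of $\sL|_{\sX_0}$ at $x$. The two spaces have the same dimension, and the claim follows.

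Each member of $\sK$ has $\sL$-degree one and is immersed at its marked point. Hence $\Phi$ is defined along it and maps its normalization isomorphically onto a line. Each member also has intersection number one with $\sD_1$. Taking the image of the intersection point, we obtain a morphism $\psi:\sK\to\BP M^*$. It is finite, since its composition with the projection from $\Phi(\sigma)$ is $\tau$. Its image is the closure of $\Sigma_F$, so it contains $\Phi(\sD_1)$. Consequently, a section in $M_0$ whose pull-back to $\sK_0$ is zero vanishes on $\sD_{1,0}$. This divisor is reduced and $\omega_1-\alpha_1$ is not effective, so the section is zero. In other words, $\psi(\sK_0)$ spans $\BP M_0^*$.

The relative anticanonical bundle of $\sK$ agrees with $\psi^*\sO(n+1)$ on the generic fiber, hence on $\sK$. So $\sK$ is a Fano family. By Theorem \ref{t.Fano}(ii) and \cite{KO73}, it is isomorphic to $(\BP^n\times\BP^n)_R$. By the previous paragraph and a comparison of ranks, $\psi^*:M\to H^0(\sK,\sO(1,1))$ is an isomorphism. Thus the pair $(\BP M^*,\psi(\sK))$ is isomorphic to $(\BP\End(V),\Sigma)_R$.

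Over $F$, this isomorphism is an automorphism of $\BP\End(V)_F$ preserving $\Sigma_F$ and its secant varieties, so it lifts to $X_F$. We may therefore assume that it is the identity. Since the birational map $\Phi$ is \'etale at $x$, the valuation of $\sX_0$ is that of the central fiber of $\BP\End(V)_R$. The same holds for the central fiber of $X_R$, and Lemma \ref{l.valuation} applies.
\end{proof}

For the rest of the paper, $G$ is not of type $A$.

\section{Specialization of the group structure}

\subsection{Conics and the limit of the Lie bracket}

We keep the notation of Section \ref{s.curves}. Degrees of curves in $\sK$ are taken with respect to the ample bundle $\tau^*\sO(1)$.

\begin{lem}\label{l.conic}
Let $(p,q)\in\sK_0\times\sK_0$ be general. After a base change, there are $e,h,f\in E$ such that $e_0$ spans $\tau(p)$, $f_0$ spans $\tau(q)$, and
$$v(u)=e+uh-u^2f$$
parameterizes the conic in $(\PO)_F$ formed by the nilpotent elements of a long subalgebra of $\fg_F$.
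\end{lem}

\begin{proof}
Let $\sZ$ be the $R$-scheme of tuples $(g_1,g_2,a_1,a_2)$, where $a_1,a_2\in\BP^1$ and $g_1,g_2$ are free maps of degree one from $\BP^1$ to a fiber of $\sK$ with $g_1(0)=g_2(0)$. By freeness, $\sZ$ is smooth over $R$ (possibly empty). Consider the map
$$\sZ\to\sK\times_R\sK,\qquad (g_1,g_2,a_1,a_2)\mapsto(g_1(a_1),g_2(a_2)).$$
It is not dominant on the generic fiber. Indeed, a line of $\PO$ through $[w]$ lies in the projective tangent space $\BP[\fg,w]$. By Lemma \ref{l.long}(i), the tangent spaces at two general points meet only in the class of a semisimple element, which is not in $\PO$.

The map is not dominant on the central fiber either. Otherwise it would be smooth at some point of $\sZ_0$, hence on an open set meeting $\sZ_F$. Since all curves of degree one through $p$ or $q$ are free, we conclude that no connected union of two rational curves of degree one contains both $p$ and $q$.

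Lift $(p,q)$ to a general pair of points of $\sK_F$, and take the conic of the long subalgebra which they generate. After a base change, this conic specializes to an unpointed stable map of degree two whose image contains $p$ and $q$. By the above, the domain of this map is irreducible. So we obtain a morphism $\BP^1_R\to\sK$, and we choose the coordinate $u$ so that $0$ and $\infty$ go to $p$ and $q$ in the central fiber. Its composition with $\tau$ is given by a quadratic polynomial $v(u)$ with coefficients in $E$, as required.
\end{proof}

\begin{cor}\label{c.span}
The cone $\hat\sC_x$ spans $T_x\sX_0$.
\end{cor}

\begin{proof}
In Lemma \ref{l.conic}, the curve $v_0(u)$ lies in $\hat\sC_x$ and passes through its smooth locus. We have
$$v_0(u)\wedge v_0'(u)=e_0\wedge h_0-2u\,e_0\wedge f_0-u^2\,h_0\wedge f_0.$$
Hence $e_0\wedge f_0$ is a linear combination of the bivectors in Theorem \ref{t.vmrt}(ii). As $(p,q)$ varies, the $e_0\wedge f_0$ span $\wedge^2W_x$, so that theorem applies.

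If $W_x\ne T_x\sX_0$, we obtain a nonconstant rational function on $\sX_0$ which is constant along general minimal rational curves. It defines a pencil without fixed components. A general minimal rational curve avoids the base locus (\cite[II.3.7]{Ko96}), so the pencil has degree zero on it. This contradicts Lemma \ref{l.boundary}(ii).
\end{proof}

The Lie bracket defines a bi-invariant tensor $b:\wedge^2T_G\to T_G$. Write
$$b=t^c\beta,\qquad c\in\Z,$$
where $\beta$ is regular on $\sU$ and not identically zero on $\sU_0$. Then $\beta$ makes $E$ a Lie algebra over $R$. Its reduction $\fl_x=(T_x\sX_0,\beta_x)$ is not abelian, since $x$ is general.

\begin{prop}\label{p.sl2}
Two general vectors of $\hat\sC_x$ lie in a long subalgebra of $\fl_x$.
\end{prop}

\begin{proof}
Take $v(u)$ as in Lemma \ref{l.conic}. The tangent plane to the nilpotent cone of $\fsl_2$ at a nonzero vector normalizes the line through that vector. So $\beta(v(u),v'(u))$ is a multiple of $v(u)$. It has degree at most two in $u$, and $e,h,f$ are linearly independent, so the factor is a constant $-2\gamma\in F$. Comparing coefficients gives
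$$\beta(h,e)=2\gamma e,\qquad\beta(e,f)=\gamma h,\qquad\beta(h,f)=-2\gamma f.$$
Since $e_0\ne0$, the first relation shows that $\gamma\in R$. The irreducible cone $\hat\sC_x$ spans the nonabelian Lie algebra $\fl_x$, so $\beta_x(e_0,f_0)\ne0$ for general $(p,q)$. The second relation then shows that $\gamma$ is a unit.

Therefore $\gamma^{-1}(e,h,f)$ is a standard triple of $(E,\beta)$ with nonzero reduction. It spans a long subalgebra over $F$. The characteristic polynomial of $\ad(\gamma^{-1}h)$ has constant coefficients, so the reduction spans a long subalgebra as well.
\end{proof}

\subsection{Invariant vector fields}

The left invariant vector fields on $G_F$ form the Lie algebra $\fg_F$, and they extend to $X_F$. Let
$$\fm=\fg_F\cap H^0(\sX,T_{\sX/R}).$$
This is a lattice in $\fg_F$, closed under the bracket, and $\fm_0$ embeds into $H^0(\sX_0,T_{\sX_0})$. Define $\fm'$ in the same way from the right invariant fields. The elements of $\fm$ and $\fm'$ are tangent to every $\sD_j$, and $[\fm,\fm']=0$.

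\begin{prop}\label{p.frame}
Any $R$-basis of $\fm$, or of $\fm'$, is a frame of $T_{\sU/R}$.
\end{prop}

\begin{proof}
Let $\nabla$ be the torsion-free connection of Cartan and Schouten on $G$, given by $\nabla_uv=\frac12[u,v]$ for left invariant fields $u,v$. It satisfies $\nabla b=0$, and its curvature is
\begin{equation}\label{e.curvature}
(u,v,w)\mapsto-\tfrac14\,b(b(u,v),w)=-\tfrac14\,t^{2c}\beta(\beta(u,v),w).
\end{equation}
The left invariant fields are parallel for $\nabla-\frac12b$, and the right invariant fields are parallel for $\nabla+\frac12b$.

Choose relative \'etale coordinates on an open subset $\sU'\subset\sU$ which meets $\sU_0$, and let $\partial$ be the flat connection they define. Suppose that $\nabla$ is not regular on $\sU'$. Then $\nabla=\partial+t^{-k}A$, where $k>0$ and $A$ is a regular symmetric tensor with $A_0\ne0$. Multiply the equation $\nabla\beta=0$ by $t^k$ and set $t=0$. At a general point $x$, the result says that $A_x(u,\cdot)$ is a derivation of $\fl_x$ for all $u$. By Lemma \ref{l.long}(ii) and Proposition \ref{p.sl2}, the map $A_x$ vanishes on general pairs of vectors of $\hat\sC_x$. So $A_x=0$ by Corollary \ref{c.span}, a contradiction.

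Thus $\nabla$ is regular on $\sU'$, and so is its curvature. The tensor $\beta(\beta(\cdot,\cdot),\cdot)$ is nonzero at $x$, because $\fl_x$ contains $\fsl_2$. Hence \eqref{e.curvature} forces $c\ge0$, and both connections $\nabla\pm\frac12b$ are regular on $\sU'$.

A nonzero element of $\fm_0$ is now parallel for a regular connection on the connected manifold $\sU'_0$, so it has no zero there. Therefore the determinant of a basis of $\fm$ vanishes nowhere on $\sU'_0\cup\sU_F$. The complement of this set has codimension at least two in $\sU$, so the determinant vanishes nowhere on $\sU$. The same argument applies to $\fm'$.
\end{proof}

After a translation by $G(F)$, we assume from now on that $\sigma=1$.

\begin{cor}\label{c.group}
\begin{itemize}
\item[(i)] The variety $\sU_0$ is a connected linear algebraic group $H$, whose left and right invariant vector fields are $\fm_0$ and $\fm'_0$. Every invertible regular function on $H$ is constant.
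\item[(ii)] A function $f\in F[G]$ is regular on $\sU$ if and only if $(v_1\cdots v_kf)(1)\in R$ for all $k\ge0$ and all $v_1,\dots,v_k\in\fm$.
\end{itemize}
\end{cor}

\begin{proof}
(i) The group $\Aut(\sX_0)$ is linear algebraic, as $\sX_0$ is Fano. Let $H$ be the identity component of the subgroup fixing each element of $\fm_0$. It preserves $\sU_0$, which is the locus where $\fm_0$ spans the tangent space. An element of $H$ which fixes a point of $\sU_0$ commutes with the flows of $\fm_0$, so it is the identity. The Lie algebra of $H$ contains $\fm'_0$, so all orbits in $\sU_0$ are open. Hence the orbit map of $x$ is an isomorphism $H\simeq\sU_0$, and it identifies the invariant fields as stated. The last assertion holds because the classes of the $\sD_{j,0}$ are linearly independent.

(ii) The condition is clearly necessary. Suppose it holds and $f$ has a pole of order $m>0$ along $\sU_0$. Then $(t^mf)_0$ is a nonzero function on $\sU_0$, all of whose derivatives vanish at $x$. This is absurd.
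\end{proof}

\section{Rigidity under Fano deformation}

We write $\fh=\fm_0$ for the Lie algebra of $H$, and $N$ for the unipotent radical of $H$. By Corollary \ref{c.group}(i), the group $H$ has no nontrivial characters, so $S=H/N$ is semisimple or trivial. Let $r$ be its rank.

\subsection{Sections of highest weight}

Vector fields tangent to all the $\sD_j$ act on the bundles $\sL(\lambda)$, in a unique way which is compatible with tensor products and annihilates the $s_j$. Indeed, a power of $\sL(\lambda)$ has the form $\sO(\sum a_j\sD_j)$, and there the action is the differentiation of rational functions. We obtain commuting actions of $\fm$ and $\fm'$ on each $M_\lambda$. By \eqref{e.sections}, the simple summands of the $\fg_F$-module $M_\lambda\otimes F$ are the $V_\mu\otimes F$ with $\mu\le\lambda$.

\begin{prop}\label{p.dichotomy}
Either $H$ is semisimple, or $H$ is unipotent and $G$ is of type $G_2$, $F_4$ or $E_8$.
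\end{prop}

\begin{proof}
{\em Step 1: comparison of eigenvalues.} Fix a maximal torus of $H$. In the real span of its cocharacters, choose $\eta\in\fh$ on which no nontrivial character vanishes. Lift $\eta$ to an element of $\fm$. After a base change, the semisimple part of the lift is conjugate to some $\tilde\xi\in\ft_F$. The values of the roots on $\tilde\xi$ are eigenvalues of an endomorphism of $\fm$, so $\tilde\xi\in\ft\otimes R$. Put $\xi=\tilde\xi_0$. Reducing characteristic polynomials modulo $t$ and using \eqref{e.basechange}, we find:
\begin{itemize}
\item[(a)] $\ad\eta$ on $\fh$ and $\ad\xi$ on $\fg$ have the same eigenvalues, with multiplicities;
\item[(b)] so do $\eta$ on $H^0(\sX_0,\sL(\lambda))$ and $\xi$ on $H^0(X,\sL(\lambda))$, for every $\lambda$.
\end{itemize}
By (a) the roots are real on $\xi$, so we may take $\xi$ dominant. Put
$$J=\{j\mid\alpha_j(\xi)=0\},\qquad Q_J=\textstyle\sum_{j\in J}\Z_{\ge0}\alpha_j.$$
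If $f\in H^0(\sX_0,\sL(\lambda))$ is an eigenvector of $\eta$ with eigenvalue $a$, we call $\lambda(\xi)-a$ its {\em defect}. The defect is additive on products, and the defect of $s_j$ is $\alpha_j(\xi)$. By (b), we have $a=\nu(\xi)$ for some weights $\nu\le\mu\le\lambda$ with $\mu$ dominant. So the defect is nonnegative, and it can be zero only if $\lambda\in\Lambda^++Q_J$.

{\em Step 2: the big cell of $H$.} Let $B^+,B^-\subset H$ be the preimages of the opposite Borel subgroups of $S$ determined by $\eta$, and let $\varpi_1,\dots,\varpi_r$ be the fundamental weights of $S$. The complement of $B^-B^+$ in $H$ consists of $r$ prime divisors. Let $Z_1,\dots,Z_r$ be their closures in $\sX_0$, and let $z_k$ be a section with divisor $Z_k$. For sufficiently divisible $m$, the divisor $mZ_k|_H$ is cut out by a matrix coefficient of $S$ which has weight $m\varpi_k$ under right translations. By Corollary \ref{c.group}(i), it differs from $z_k^m$ by a constant and a Laurent monomial in the $s_j$. Hence $z_k$ is an eigenvector of $\eta$ with eigenvalue $\varpi_k(\eta)$.

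These $r$ eigenvalues are linearly independent over $\Q$. By (b), they lie in $\sum_{j\notin J}\Q\,\alpha_j(\xi)$. Therefore
\begin{equation}\label{e.rank}
r\le n-|J|.
\end{equation}

{\em Step 3: factorization.} Let $\fp\subset\Lie B^+$ be the sum of the eigenspaces of $\ad\eta$ with nonnegative eigenvalues, and let $P$ be the corresponding connected subgroup. Since $B^+=NP$ and $N\subset B^-$, we have $B^-P=B^-B^+$.

For each $i$, the sections of defect zero in $H^0(\sX_0,\sL(\omega_i))$ span a nonzero space, by (b). This is the top eigenspace of $\eta$, so it is stable under $\fp$. It is also stable under the right invariant fields. By Lie's theorem, it contains a common eigenvector $f_i$ of $\fp$ and of the right invariant fields coming from $\Lie B^-$. The zero set of $f_i$ in $H$ is stable under $B^-\times P$, so it misses the open orbit $B^-B^+$. Thus, up to a constant, $f_i$ is a monomial in the $z_k$ and the $s_j$. Each of its factors has defect zero. In particular, only the $s_j$ with $j\in J$ can occur.

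Let $i\notin J$. If $\omega_i=\mu+\delta$ with $\mu\in\Lambda^+$ and $\delta\in Q_J$, then
$$0=(\omega_i,\delta)=(\mu,\delta)+(\delta,\delta)\ge(\delta,\delta),$$
so $\delta=0$. It follows that the classes of the factors of $f_i$ are nonzero dominant weights with sum $\omega_i$. Hence there is only one factor. It is one of the $z_k$, since no simple root is dominant. Different indices $i$ give different $z_k$, so by \eqref{e.rank} all the $z_k$ arise in this way. After renumbering, we have
\begin{equation}\label{e.match}
r=n-|J|,\qquad [Z_i]=\omega_i\ \text{ and }\ \varpi_i(\eta)=\omega_i(\xi)\quad(i\notin J).
\end{equation}

Now let $j\in J$. The factorization of $f_j$ shows that
$$\omega_j\in\sum_{i\notin J}\Z\omega_i+\sum_{k\in J}\Z\alpha_k.$$
Pairing with the simple coroots indexed by $J$, we see that the Cartan matrix of $J$ has an integral inverse. So each connected component of $J$ is of type $G_2$, $F_4$ or $E_8$. None of these is a proper subdiagram of a connected Dynkin diagram. Hence $J$ is empty, or else $J$ is the whole diagram and $G$ is of one of these types. In the second case $r=0$, so $H$ is unipotent.

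{\em Step 4: the case $J=\emptyset$.} By (a), the absolute values of the eigenvalues of $\ad\eta$ on $\fh$ add up to $4\sum_i\omega_i(\xi)$. On $\Lie S$ they add up to $4\sum_i\varpi_i(\eta)$. The two sums agree by \eqref{e.match}, so $0$ is the only possible eigenvalue on $\Lie N$. But $0$ has multiplicity $n$ on $\fh$ by (a), and multiplicity $r=n$ on $\Lie S$. Hence $N$ is trivial.
\end{proof}

\subsection{The unipotent case}

\begin{prop}\label{p.unipotent}
If $G$ is of type $G_2$, $F_4$ or $E_8$, then $H$ is not unipotent.
\end{prop}

\begin{proof}
Let $V$ be the simple $G$-module of dimension $7$, $26$ or $248$ respectively. We use only that $V$ has an invariant nondegenerate symmetric form, that its highest weight is a fundamental weight $\omega_j$, and that $0$ is the only dominant weight strictly below $\omega_j$. Let $I\subset\End(V_F)$ be the $R$-span of the products $v_1\cdots v_k$ with $k\ge1$ and $v_i\in\fm$.

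We claim that $I$ is a lattice spanned by elements of rank one. Divide the sections of $\sL(\omega_j)$ by $s^{\omega_j}$. By \eqref{e.sections}, this identifies $M_{\omega_j}\otimes F$ with the space of functions
$$g\mapsto a+\ell(g-1),\qquad a\in F,\quad\ell\in\End(V_F)^*.$$
By Corollary \ref{c.group}(ii), such a function lies in $M_{\omega_j}$ exactly when $a\in R$ and $\ell(I)\subset R$. Since $M_{\omega_j}$ is a lattice, so is $I$, and $M_{\omega_j}=R\oplus I^*$.

The section $s^{\omega_j}$ vanishes on $\sD_j$. So evaluation at an $R$-point $y$ of $\sD_j$ is a linear form on $M_{\omega_j}/R=I^*$, that is, an element $w_y\in I$, defined up to a unit. It represents $\varphi_{\omega_j}(y)$, hence has rank one. Suppose that $\ell\in I_0^*$ kills the reductions of all the $w_y$. The divisor $\sD_{j,0}$ is reduced by Lemma \ref{l.boundary}(i), and its smooth points lift to $R$-points of $\sD_j$. So the section $\ell$ is divisible by $s_j$ on $\sX_0$. But $h^0(\sX_0,\sL(\omega_j-\alpha_j))=1$ by \eqref{e.sections} and \eqref{e.basechange}, so the only such sections are the multiples of $s^{\omega_j}$. Hence $\ell=0$, and the claim follows from Nakayama's lemma.

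Suppose now that $H$ is unipotent. Then $\fh$ acts nilpotently on the finite-dimensional space $(M_{\omega_j})_0\subset\C[H]$. The action of $\fm$ on $M_{\omega_j}/R$ is dual to right multiplication on $I$, so $\fm^mI=I\fm^m\subset tI$ for some $m$. After replacing $t$ by an $m$-th root, we have $\fm^mI\subset t^mI$. Take any lattice $\Gamma'\subset V_F$ and put
$$\Gamma=\sum_{k=0}^{m-1}t^{-k}\fm^kI\,\Gamma'.$$
This is a lattice in $V_F$ with $\fm\Gamma\subset t\Gamma$.

Use the symmetric form to identify $\End(V_F)$ with $V_F\otimes V_F$. Left multiplication then acts on the first factor, and $\fm$ consists of skew-symmetric tensors. Let $k$ be the largest integer such that $I\subset t^k\,\Gamma\otimes\Gamma$. We have
$$I=\fm+\fm I\qquad\text{and}\qquad\fm I\subset t^{k+1}\,\Gamma\otimes\Gamma.$$
So the image of $t^{-k}I$ in $\Gamma_0\otimes\Gamma_0$ is a nonzero space of skew-symmetric tensors. By the claim, it is spanned by tensors of rank one. This is impossible, since skew-symmetric tensors have even rank.
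\end{proof}

\subsection{Proof of Theorem \ref{t.main}}

By Section 3, it remains to show that $\sX_0\simeq X$ when $G$ is simple and not of type $A$. Propositions \ref{p.dichotomy} and \ref{p.unipotent} show that $\fh=\fm_0$ is semisimple. Then $H^2(\fh,\fh)=0$, so the bracket of $\fh$ has an open orbit in the variety of Lie brackets on its underlying vector space. The orbit map is smooth and $R$ is henselian, hence $\fm\simeq\fh\otimes R$ as Lie algebras. Extending scalars to $F$, we see that $\fh\simeq\fg$.

Thus some automorphism of $\fg_F$ carries $\fm$ onto $\fg\otimes R$. It comes from an automorphism of $G_F$, which extends to $X_F$. So we may assume that $\fm=\fg\otimes R$. Corollary \ref{c.group}(ii), applied to $\sX$ and to $X_R$, now shows that a function in $F[G]$ is regular on $\sU$ if and only if it lies in $R[G]$. Hence the central fibers of $\sX$ and $X_R$ define the same valuation, and $\sX_0\simeq X$ by Lemma \ref{l.valuation}. \qed

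\end{document}
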